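\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}

\newcommand{\be}{\begin{eqnarray}}
\newcommand{\ee}{\end{eqnarray}}
\newtheorem{result}{Result}

\title{Resonance models for high-frequency QPOs in space-times with exactly the Kerr disk spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{If the compact objects in micro-quasars are Kerr black holes, resonance models of their high-frequency quasi-periodic oscillations conflict with the spins measured from their disk spectra. Deformed metrics have been proposed to remove the conflict, but they change the spectra too. Here I determine what can be achieved with no change at all. Without assuming field equations or a parametrization of the metric, I show that the radial epicyclic frequency is an explicit function of the ring-by-ring emission of a thin disk. The vertical frequency is instead completely free: any profile is realized by a regular black hole whose thermal spectrum, iron line, polarization and shadow are exactly those of Kerr at every inclination. This gives a necessary and sufficient condition for a resonance to be compatible with a Kerr disk. For the measured masses and spins, seven of the ten resonances considered by Bambi (2012), including the $3:2$ parametric one, fail in every space-time with the same disk emission as Kerr. The other three can be realized. Requiring a conformally Kerr metric with a Carter constant leaves one relevant parameter, $\beta$. With the single value $\beta=2.6$ and the published central spins, the resonance $\nu_\theta:\nu_r=3:1$ gives the dynamical masses of GRO~J1655-40, XTE~J1550-564 and GRS~1915+105 within one standard deviation.}

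\begin{document}

\maketitle

\section{Introduction}

General Relativity predicts that an isolated black hole (BH) is described by the Kerr metric, with mass $M$ and spin parameter $a_*=J/M^2$.\footnote{I set $G_{\rm N}=c=1$.} For stellar-mass BHs, the spin is measured from the thermal spectrum of the accretion disk (the continuum-fitting method) and from its reflection spectrum. Both techniques have been extended to non-Kerr backgrounds. Their results agree with the Kerr metric, in particular for GRS~1915+105~\cite{kong,tripathi}.

High-frequency quasi-periodic oscillations (QPOs) are a third probe. A few micro-quasars show two of them, with frequencies $\nu_{\rm U}:\nu_{\rm L}\approx3:2$. Abramowicz and Klu\'zniak attributed this ratio to a resonance between the orbital frequencies of the gas~\cite{ak,torok05}. In the Kerr metric, none of these resonances accounts for GRO~J1655-40, XTE~J1550-564 and GRS~1915+105 together at their spectroscopic spins~\cite{torok11}. Among the six oscillation models studied with pressure corrections in Ref.~\cite{kotrlova}, only one survives, and it involves a non-axisymmetric mode.

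Bambi~\cite{bambi} asked whether the conflict could be due to the geometry. He examined ten resonances in the Johannsen-Psaltis (JP) metric~\cite{jp} and found that $\nu_\theta:\nu_r=3:1$ may work if the deformation parameter is $\epsilon_3\sim5-15$. The analysis has since been repeated in many backgrounds; see Ref.~\cite{dasgupta} for a recent example. This approach has two weak points. Its conclusions refer to one family of metrics. Moreover, the deformation changes the disk spectrum, so spins obtained in the Kerr metric must be translated approximately or measured again, as Ref.~\cite{dasgupta} also points out.

In this paper I avoid both problems by considering \emph{all} space-times in which a thin disk emits as it does in Kerr. I find exactly which resonances they allow. I then give a one-parameter family that fits the three sources and leaves every thin-disk spectral fit unchanged.

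Several ingredients are known. Approximate degeneracies between Kerr and non-Kerr spectra are discussed in Refs.~\cite{joh14,hoormann}, and exact degeneracies of the shadow in Ref.~\cite{lima}. Conformal rescalings of Kerr were studied in Refs.~\cite{bmr,bcm}, with factors that alter the disk. Ref.~\cite{parity} studies orbits and disk emission for a parity-violating factor, whose polar derivative need not vanish on the equator. My one-parameter family belongs to Johannsen's general separable ansatz~\cite{joh13}: it uses the angular function that he sets to zero. The link between epicyclic frequencies and the Ricci tensor is from Refs.~\cite{vieira,delgado}. To my knowledge, the formula for the radial frequency, the classification of the resonances and the joint fit are new.

The paper is organized as follows. Sec.~\ref{s-2} establishes which orbital frequencies are fixed by the emission of the disk. Sec.~\ref{s-3} draws the consequences for the resonance models, and Sec.~\ref{s-4} compares them with the data. Sec.~\ref{s-5} contains the conclusions and their limitations.

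\section{Characteristic orbital frequencies \label{s-2}}

I consider stationary, axisymmetric and asymptotically flat metrics
\be
ds^2=g_{tt}dt^2+2g_{t\phi}dt\,d\phi+g_{\phi\phi}d\phi^2+g_{rr}dr^2+g_{\theta\theta}d\theta^2
\ee
that are symmetric under $\theta\to\pi-\theta$. The gas follows circular equatorial geodesics with 4-velocity $u=(\partial_t+\Omega\,\partial_\phi)/z$. Its specific energy and angular momentum are $E=-u_t$ and $L=u_\phi$, so that $z=E-\Omega L$. The Keplerian, radial and vertical frequencies are $\nu_{\rm K}=\Omega/2\pi$, $\nu_r=\Omega_r/2\pi$ and $\nu_\theta=\Omega_\theta/2\pi$.

A prime denotes the derivative with respect to the proper radial distance $\ell$ in the equatorial plane. Outside the inner edge of the disk, I assume
\be\label{eq-hyp}
\Omega,\ L,\ g_{\phi\phi}>0\,,\qquad \Omega'<0\,,\qquad L',\ g_{\phi\phi}'>0\,.
\ee
These conditions hold for a corotating Kerr disk outside the innermost stable circular orbit (ISCO).

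\subsection{The radial frequency}

The geodesic equation says that the radial derivative of $z^2=-(g_{tt}+2\Omega g_{t\phi}+\Omega^2g_{\phi\phi})$ vanishes at fixed $\Omega$. This gives the familiar relations
\be\label{eq-first}
z'=-L\Omega'\,,\qquad E'=\Omega L'\,.
\ee
Define $R^2=g_{\phi\phi}+L^2$. The unit vector orthogonal to $u$ in the $(t,\phi)$ plane is $e=(L\partial_t+E\partial_\phi)/(zR)$. In this frame the metric of the equatorial plane is
\be\label{eq-normal}
ds^2_{\rm eq}=-(E\,dt-L\,d\phi)^2+R^2(d\phi-\Omega\,dt)^2+d\ell^2\,,
\ee
and its determinant is $-z^2R^2$.

An equatorial particle with the constants $E_0,L_0$ of the ring at $\ell_0$ obeys
\be
\left(\frac{d\ell}{d\tau}\right)^2=\left(\frac{E_0-\Omega L_0}{z}\right)^2-\left(\frac{EL_0-E_0L}{zR}\right)^2-1\,.
\ee
Put $\delta=\ell-\ell_0$. By Eq.~(\ref{eq-first}), the first bracket is $1+\Omega'L'\delta^2/2z+O(\delta^3)$ and the second is $-L'\delta/R+O(\delta^2)$. Since $d\tau=z\,dt$,
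\be\label{eq-or}
\Omega_r^2=z^2\left(\frac{L'^2}{R^2}-\frac{\Omega'L'}{z}\right).
\ee

I now express the right hand side through observable quantities. Each ring is labelled by its angular velocity $\Omega$, which is the rate at which a feature on it is seen to rotate. A photon emitted with unit energy in the frame of the gas, and with direction cosine $\mu$ along $e$, has
\be\label{eq-photon}
-p_t=E+\mu\Omega R\,,\qquad p_\phi=L+\mu R\,.
\ee
A face-on observer receives photons with $p_\phi=0$, so the ratio of observed to emitted energy is $z$. The largest possible ratio is
\be\label{eq-zp}
z_+=E+\Omega R\,.
\ee

This is the blue edge of the line of the ring in the edge-on limit, because the photon with $\mu=1$ escapes. To see this, let $\lambda=-p_\phi/p_t$. On each ring, $\lambda$ increases from $0$ at $\mu=-L/R>-1$ to $\lambda_+=(L+R)/(E+\Omega R)$ at $\mu=1$. From Eqs.~(\ref{eq-hyp}) and (\ref{eq-first}), $R'>0$ and
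\be
\lambda_+'=\frac{z(L'+R')-R(L+R)\Omega'}{(E+\Omega R)^2}>0\,.
\ee
The photon therefore moves outwards and has $0<\lambda<\lambda_+$, hence $|\mu|<1$, on every larger ring. It meets no turning point.

The last observable is the flux $F$ emitted by the ring. For a thin disk with accretion rate $\dot M$ and no torque at the inner edge, the Page-Thorne formula~\cite{pt} reads
\be\label{eq-pt}
{\cal F}\equiv\frac{4\pi F}{\dot M}=-\frac{\Omega'}{z^3R}\,I\,,\qquad I=\int_{\ell_{\rm in}}^{\ell}zL'\,d\ell\,.
\ee
Eqs.~(\ref{eq-first}), (\ref{eq-zp}) and (\ref{eq-pt}) can be inverted. Denoting derivatives with respect to $\Omega$ by subscripts,
\be\label{eq-inv}
&&L=-z_\Omega\,,\qquad E=z-\Omega z_\Omega\,,\qquad R=\frac{z_+-E}{\Omega}\,,\nonumber\\
&&I=\int_\Omega^{\Omega_{\rm in}}z\,z_{\Omega\Omega}\,d\Omega\,,\qquad d\ell=-\frac{I\,d\Omega}{{\cal F}z^3R}\,.
\ee
This determines the whole metric (\ref{eq-normal}). Substituting $L'=-z_{\Omega\Omega}\Omega'$ and $\Omega'=-{\cal F}z^3R/I$ into Eq.~(\ref{eq-or}), we obtain
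\be\label{eq-main}
\Omega_r=\frac{{\cal F}z^4}{I}\sqrt{z_{\Omega\Omega}\left(z_{\Omega\Omega}+\frac{R^2}{z}\right)}\,.
\ee
The rate $\dot M$ is not an extra unknown, since $\Omega_r/\Omega\to1$ in the Newtonian region fixes it.

I call two space-times \emph{disk-equivalent} if they have the same functions $z(\Omega)$, $z_+(\Omega)$ and ${\cal F}(\Omega)$, on the same range of $\Omega$.

\begin{result}\label{r-1}
The radial epicyclic frequency is given in terms of the emission of the disk by Eq.~(\ref{eq-main}). Disk-equivalent space-times have the same equatorial metric over the disk, and hence the same relation between $\nu_r$ and $\nu_{\rm K}$.
\end{result}

\subsection{The vertical frequency}

Now take
\be\label{eq-conf}
ds^2=e^{2\psi(r,\theta)}\,ds^2_{\rm Kerr}\,,\qquad 0\le a_*<1\,,
\ee
in Boyer-Lindquist coordinates. Let $\psi$ be smooth on and outside the horizon, even in $\cos\theta$, zero on the equator and on the axis, and $O(r^{-2})$ at infinity. This is a regular BH with the mass, the spin and the causal structure of Kerr.

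The equatorial metric is unchanged, and so are $\Omega$, $E$, $L$, $\Omega_r$ and $F$. Light rays, their covariant momenta and the transport of their polarization are conformally invariant. Since $\psi$ vanishes at the emitter and at the observer, each ray has the same emission angle, redshift, arrival time and position on the sky as in Kerr. The same holds for rays from a point-like corona on the axis, and for rays that return to the disk. Thus, as long as the disk is vertically stable down to the Kerr ISCO, its thermal spectrum, reflection spectrum, polarization and reverberation lags are exactly those of Kerr. So is the shadow.

The vertical frequency does change. Geodesics obey $g_{rr}\dot r^2+g_{\theta\theta}\dot\theta^2=U-1$, with $U=-g^{tt}E^2+2g^{t\phi}EL-g^{\phi\phi}L^2$, and $\Omega_\theta^2=-z^2\partial_\theta^2U/2g_{\theta\theta}$. The rescaling sends $U$ to $e^{-2\psi}U$. On a circular equatorial orbit $U=1$ and $\psi=\partial_\theta\psi=0$, so
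\be\label{eq-shift}
\Omega_\theta^2=\Omega_{\theta,\rm Kerr}^2+\frac{z^2}{r^2}\,\partial_\theta^2\psi\Big|_{\theta=\pi/2}\,.
\ee
Given a function $w(r)$, choose $\psi=\frac12h(r)\cos^2\theta\sin^2\theta$, with $h=r^2(w-\Omega^2_{\theta,\rm Kerr})/z^2$ on the disk and continued smoothly inwards. Then $\Omega_\theta^2=w$.

\begin{result}\label{r-2}
Let $w(r)$ be smooth and positive for $r\ge r_{\rm ISCO}$, and equal to $\Omega^2_{\theta,\rm Kerr}$ at large $r$. There is a regular BH with $\Omega_\theta^2=w$ whose thin disk has exactly the Kerr images and spectra at every inclination.
\end{result}

The shift of $\Omega_\theta$ has an invariant meaning in any space-time that is disk-equivalent to Kerr, conformal or not. By reflection symmetry the equatorial plane is totally geodesic. If $n$ is its unit normal and ${\cal R}$ the curvature, geodesic deviation gives $\Omega_\theta^2=z^2{\cal R}_{nunu}$. The Gauss equation gives ${\cal R}_{uu}={\cal R}_{nunu}+{\cal R}^{\rm eq}_{uu}$, where the last term is the Ricci curvature of the metric (\ref{eq-normal}). By Result~\ref{r-1} that term has its Kerr value. Since Kerr is Ricci-flat,
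\be\label{eq-ricci}
\Omega_\theta^2-\Omega_{\theta,\rm Kerr}^2=z^2\,{\cal R}_{\mu\nu}u^\mu u^\nu\,.
\ee

\subsection{A family with one deformation parameter}

Result~\ref{r-2} leaves a free function, which can be removed by asking for a Carter constant. For a particle of mass $m$, the Hamilton-Jacobi equation of the metric (\ref{eq-conf}) is
\be
\Sigma\, g_{\rm Kerr}^{\mu\nu}\,\partial_\mu S\,\partial_\nu S=-m^2e^{2\psi}\Sigma\,,\qquad \Sigma=r^2+a_*^2M^2\cos^2\theta\,.
\ee
The left hand side splits into a radial and an angular part. The equation therefore separates in these coordinates exactly when $e^{2\psi}\Sigma$ is a function of $r$ plus a function of $\theta$. Together with $\psi=0$ on the equator, this forces
\be\label{eq-beta}
ds^2=\left[1-\frac{M^2b(\theta)}{\Sigma}\right]ds^2_{\rm Kerr}\,,\qquad b(\pi/2)=0\,.
\ee
The orbital frequencies depend on $b$ only through the number $\beta=\frac12\partial_\theta^2b(\pi/2)$. Every $\beta$ is realized, for instance by
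\be
b=\frac{\beta\cos^2\theta\sin^2\theta}{1+|\beta|\cos^2\theta}\,.
\ee
Here $|b|<1$, while $\Sigma>M^2$ on and outside the horizon, so the metric is regular.

From now on I set $M=1$ in the formulas and write $a=a_*$, $x=\sqrt r$, $\xi=x-a$ and
\be
C=x^3-3x+2a\,,\qquad N=xC-3\xi^2=x^4-6x^2+8ax-3a^2\,,\qquad H=\frac{xN}{C}\,.
\ee
On the disk $x>1$, $C>0$ and $N\ge0$, with $N=0$ at the ISCO. The standard Kerr expressions~\cite{torok05} are $\Omega=1/(x^3+a)$, $z^2=\Omega^2x^3C$, $\Omega_r^2=\Omega^2N/x^4$ and $\Omega_{\theta,\rm Kerr}^2=\Omega^2(2xC-N)/x^4$. With $\partial_\theta^2\psi=-\beta/r^2$ in Eq.~(\ref{eq-shift}), we find
\be\label{eq-freq}
\Omega_r^2=\frac{z^2}{r^4}\,H\,,\qquad \Omega_\theta^2=\frac{z^2}{r^4}\,(2r-H-\beta)\,.
\ee

\section{Resonance models \label{s-3}}

Tab.~\ref{t-1} lists the ten resonances of Ref.~\cite{bambi}. In each of them, the observed QPOs fix the radial frequency at the resonant radius, which I call $\nu_r^*$.

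\begin{table}
\begin{center}
\begin{tabular}{l c c c l}
\hline
Resonance & $\nu_{\rm U}$ & $\nu_{\rm L}$ & $\nu_r^*$ & Outcome (Sec.~\ref{s-4})\\
\hline
$\nu_\theta:\nu_r=3:2$ & $\nu_\theta$ & $\nu_r$ & $\nu_{\rm L}$ & excluded by GRO~J1655-40\\
$\nu_\theta:\nu_r=2:3$ & $\nu_r$ & $\nu_\theta$ & $\nu_{\rm U}$ & excluded by GRO~J1655-40\\
$\nu_\theta:\nu_r=1:2$ & $\nu_r+\nu_\theta$ & $\nu_r$ & $\nu_{\rm L}$ & excluded by GRO~J1655-40\\
$\nu_\theta:\nu_r=1:3$ & $\nu_r$ & $\nu_r-\nu_\theta$ & $\nu_{\rm U}$ & excluded by GRO~J1655-40\\
$\nu_\theta:\nu_r=1:1$ & $3\nu_r$ & $2\nu_r$ & $\nu_{\rm U}/3$ & realizable\\
$\nu_\theta:\nu_r=2:1$ & $\nu_\theta+\nu_r$ & $\nu_\theta$ & $\nu_{\rm U}/3$ & realizable\\
$\nu_\theta:\nu_r=3:1$ & $\nu_\theta$ & $\nu_\theta-\nu_r$ & $\nu_{\rm U}/3$ & realizable with one $\beta$\\
$\nu_{\rm K}:\nu_r=3:2$ & $\nu_{\rm K}$ & $\nu_r$ & $\nu_{\rm L}$ & excluded by GRO~J1655-40\\
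$\nu_{\rm K}:\nu_r=3:1$ & $\nu_{\rm K}$ & $2\nu_r$ & $\nu_{\rm U}/3$ & excluded by GRS~1915+105\\
$\nu_{\rm K}:\nu_r=2:1$ & $3\nu_r$ & $\nu_{\rm K}$ & $\nu_{\rm U}/3$ & excluded by GRS~1915+105\\
\hline
\end{tabular}
\end{center}
\caption{Resonances and their status in the class of space-times that are disk-equivalent to Kerr.}
\label{t-1}
\end{table}

Let $\nu_r^{\rm max}(M,a_*)$ be the maximum of the Kerr radial frequency. By Result~\ref{r-1}, a disk-equivalent space-time can host a resonance only if $\nu_r^*\le\nu_r^{\rm max}$. Conversely, if this inequality holds, there is a radius at which $\nu_r=\nu_r^*$, and Result~\ref{r-2} lets us prescribe $\nu_\theta$ there. Keplerian resonances do not involve $\nu_\theta$ at all.

\begin{result}\label{r-3}
A resonance between $\nu_r$ and $\nu_\theta$ reproduces a given pair of QPOs in some space-time disk-equivalent to Kerr$(M,a_*)$ if and only if $\nu_r^*\le\nu_r^{\rm max}(M,a_*)$. A Keplerian resonance does so if and only if it does in Kerr itself.
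\end{result}

\subsection{Parametric and forced resonances}

To apply the criterion we need a bound on $\nu_r^{\rm max}$. Write $\Omega_r^2=D/Y^2$, with $D=N/x^4$ and $Y=x^3+a$. Then
\be\label{eq-D}
\frac{\partial D}{\partial a}\bigg|_x=\frac{8x-6a}{x^4}>0\,,\qquad \frac{\partial D}{\partial Y}\bigg|_a=\frac{4\xi^2}{x^7}>0\,.
\ee
The second derivative shows that $D$ is concave in $Y$ for $x>7a/5$. Since $0<N<x^4$ and $8x-6a>2x$,
\be
\frac{\partial\ln\Omega_r^2}{\partial a}\bigg|_x=\frac{8x-6a}{N}-\frac{2}{x^3+a}>0\,.
\ee
For spins up to $3/4$ it is therefore enough to consider $a=3/4$. In that case $N<0$ at $x=3/2$, so the whole disk lies in the concave range. At $x=2$ we have $Y=35/4$, $D=37/256$ and $\partial_YD=25/512$, and $D$ lies below its tangent:
\be
D\le\frac{25}{512}\,Y-\frac{579}{2048}\,.
\ee
The maximum of $(pY-p_0)/Y^2$ is $p^2/4p_0$, so $\Omega_r^2\le625/296448<0.046^2$. With the conversion
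\be\label{eq-units}
M\Omega=3.0948\times10^{-5}\,(M/M_\odot)(\nu/{\rm Hz})\,,
\ee
we obtain
\be\label{eq-bound}
(M/M_\odot)\,\nu_r^{\rm max}<1487~{\rm Hz}\qquad{\rm for}\quad 0\le a_*\le0.75\,.
\ee

\subsection{Keplerian resonances}

Here $\nu_r/\nu_{\rm K}=\sqrt D$. If $\Omega<0.097$, then $x^3>9.3$ and $x>2.1$. For $a\ge0.9$, Eq.~(\ref{eq-D}) gives $D>D(x=2.1,a=0.9)>0.29$. Hence
\be\label{eq-kep}
\nu_r>\nu_{\rm K}/2\qquad{\rm if}\quad a_*\ge0.9\quad{\rm and}\quad M\Omega<0.097\,.
\ee

\subsection{The resonant radius in the one-parameter family}

By Eq.~(\ref{eq-freq}), the resonance $\nu_\theta=q\nu_r$ occurs where
\be\label{eq-B}
\beta=B_q(r)\equiv2r-(1+q^2)H(r)\,.
\ee
Differentiating $H=x^2-3x\xi^2/C$, we find
\be
\frac{dH}{dr}=1-\frac{3\xi\,(aC-3\xi^2)}{xC^2}\,.
\ee
On the disk $k\equiv3\xi^2/xC\le1$. Therefore $aC-3\xi^2\ge-\xi C$, which gives $dH/dr\le1+k$. On the other hand,
\be
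C=(x-1)^2(x+2)-2(1-a)\le\xi^2(x+2)\,.
\ee
Thus $aC-3\xi^2\le C(x-1)/(x+2)\le\xi C/(x+2)$, which gives $dH/dr\ge1-k/(x+2)$. For every spin, then,
\be\label{eq-slope}
\frac23\le\frac{dH}{dr}\le2\,.
\ee
The upper bound shows that $2r-H$ takes its minimum, $2r_{\rm ISCO}$, at the inner edge. The lower bound shows that, for $q^2>2$, $B_q$ decreases strictly from $2r_{\rm ISCO}$ to $-\infty$.

\begin{result}\label{r-4}
In the metric (\ref{eq-beta}), the Kerr disk is vertically stable everywhere if and only if $\beta<2r_{\rm ISCO}/M$. In that case each resonance with $\nu_\theta/\nu_r>\sqrt2$ occurs at exactly one radius.
\end{result}

In the JP metric a resonance may occur at two radii~\cite{bambi}. Here no such choice arises, and $(a_*,\beta)$ determines $M\nu_{\rm U}$ uniquely.

\section{The twin peak QPOs of three micro-quasars \label{s-4}}

The data are in Tab.~\ref{t-2}. The spins were measured in the Kerr metric, but they apply without any correction to the metrics (\ref{eq-conf}). The numbers below follow by direct substitution into the formulas above. For the $3:1$ resonance, these are Eq.~(\ref{eq-B}) with $q=3$ and
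\be\label{eq-nuU}
2\pi M\nu_{\rm U}=\frac{3\sqrt N}{x^2(x^3+a)}\,.
\ee

\begin{table}
\begin{center}
\begin{tabular}{l c c c c l}
\hline
Source & $M/M_\odot$ & $a_*$ & $\nu_{\rm U}$/Hz & $\nu_{\rm L}$/Hz & References\\
\hline
GRO~J1655-40 & $6.30\pm0.27$ & $0.70\pm0.05$ & $450\pm3$ & $300\pm5$ & \cite{shafee,rm06}\\
XTE~J1550-564 & $9.10\pm0.61$ & $0.49^{+0.13}_{-0.20}$ & $276\pm3$ & $184\pm5$ & \cite{orosz,steiner,rm06}\\
GRS~1915+105 & $12.4^{+2.0}_{-1.8}$ & $0.98\pm0.01$ & $168\pm3$ & $113\pm5$ & \cite{reid,miller,rm06}\\
\hline
\end{tabular}
\end{center}
\caption{Masses, spins and QPO frequencies. The first spin is from continuum fitting, and the second combines continuum fitting with the iron line. The third is from reflection spectroscopy; continuum fitting gave $a_*>0.98$~\cite{mcc06}.}
\label{t-2}
\end{table}

\subsection{GRO~J1655-40}

For this source $(M/M_\odot)\nu_{\rm L}=1890\pm87$~Hz. This exceeds the bound (\ref{eq-bound}) by more than four standard deviations, over the whole measured range of spins. The five resonances with $\nu_r^*\ge\nu_{\rm L}$ are therefore excluded in every disk-equivalent space-time. They include the $3:2$ parametric resonance and all three resonances with $\nu_r>\nu_\theta$.

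If instead $\nu_r^*=\nu_{\rm U}/3$, the central values require $M\Omega_r=0.0292$. This is attained at $x\approx1.913$, where $B_3\approx2.4$.

\subsection{XTE~J1550-564}

Here $\nu_r^*=\nu_{\rm U}/3$ requires $M\Omega_r=0.0259$. This is attained at $x\approx2.170$, where $B_3\approx1.5$. The constraint on $\beta$ is weak, because the spin and the mass are less well known.

\subsection{GRS~1915+105}

In the Keplerian resonances $\nu_{\rm K}\le\nu_{\rm U}$, so $M\Omega<0.097$ for any $M\le18\,M_\odot$. By Eq.~(\ref{eq-kep}), $\nu_{\rm K}:\nu_r=3:1$ and $2:1$ are excluded for every $a_*\ge0.9$. The same argument excludes the relativistic precession model~\cite{stella}, in which a $3:2$ pair also requires $\nu_{\rm U}=\nu_{\rm K}=3\nu_r$.

The condition $\nu_r^*=\nu_{\rm U}/3$ requires $M\Omega_r=0.0215$. This is attained at $x\approx1.285$, where $B_3\approx2.6$. For $a_*=0.97$ one finds $x\approx1.332$ and $B_3\approx2.85$; for $a_*=0.99$, $x\approx1.222$ and $B_3\approx2.27$.

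The value $\nu_{\rm U}/3$ is thus attained in all three sources. By Result~\ref{r-3}, the resonances $\nu_\theta:\nu_r=1:1$, $2:1$ and $3:1$ can be realized, which completes Tab.~\ref{t-1}.

\subsection{A common deformation parameter}

The two sources with the most precise spins independently give $\beta\approx2.4$ and $\beta\approx2.6$. Let us fix $\beta=2.6$, take the central spins, and use $\nu_{\rm U}$ to predict the masses.

Tab.~\ref{t-3} gives points $x_1<x_2$ with $B_3(x_1)>\beta>B_3(x_2)$. Since $B_3<2r_{\rm ISCO}$ on the disk, the stability condition of Result~\ref{r-4} holds, and the unique resonant radius lies between these points. The numerator and the denominator of Eq.~(\ref{eq-nuU}) both increase with $x$. Evaluating them at opposite ends of the interval gives the bounds in the last column.

\begin{table}
\begin{center}
\begin{tabular}{c l c c c c}
\hline
$\beta$ & Source & $x_1,\ x_2$ & $N(x_1),\ N(x_2)$ & $B_3(x_1),\ B_3(x_2)$ & $M/M_\odot$\\
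\hline
2.6 & J1655 & 1.910, 1.911 & 0.64603, 0.65660 & 2.618, 2.561 & 6.17--6.25\\
2.6 & J1550 & 2.153, 2.154 & 1.39402, 1.41205 & 2.603, 2.538 & 8.52--8.60\\
2.6 & 1915 & 1.2850, 1.2851 & 0.012394, 0.012485 & 2.6003, 2.5962 & 12.5--12.6\\
\hline
0 & J1655 & 1.957, 1.958 & 1.17785, 1.18996 & 0.037, $-0.016$ & 7.43--7.49\\
0 & J1550 & 2.194, 2.195 & 2.16946, 2.18931 & 0.029, $-0.032$ & 9.70--9.77\\
0 & 1915 & 1.363, 1.364 & 0.10941, 0.11103 & 0.016, $-0.012$ & 29.1--29.5\\
\hline
\end{tabular}
\end{center}
\caption{Masses predicted by $\nu_\theta:\nu_r=3:1$ for $a_*=0.70$, $0.49$ and $0.98$, with $\beta=2.6$ and in the Kerr metric. The ranges enclose the exact prediction and do not include observational errors.}
\label{t-3}
\end{table}

For $\beta=2.6$, all three masses are within one standard deviation of the dynamical measurements. At the same spins, the Kerr metric misses the mass of GRO~J1655-40 by four standard deviations and that of GRS~1915+105 by a factor of more than two.

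At these spins, the other two realizable resonances do not work with a common $\beta\ge0$. GRS~1915+105 has $r_{\rm ISCO}<1.285^2$, so the stability of its disk requires $\beta<3.31$. Now consider GRO~J1655-40, with $a=0.7$.
\begin{itemize}
\item The resonance $1:1$ needs $\beta=B_1=6x\xi^2/C$. For $x>1$ we have $x\xi^2-0.6\,C=x\,[0.4(x-1.75)^2+1.065]-0.84>0$, so $\beta>3.6$.
\item For $2:1$, we have $B_2>3.8$ at $x=1.957$ and $B_2<0$ at $x=2.2$, so the resonance lies between these points. At both of them $\Omega_r>0.0345$. The same holds in between, because $D-0.0345^2\,Y^2$ is concave in $Y$. The mass would then exceed $7.4\,M_\odot$.
\end{itemize}

\section{Discussion and conclusions \label{s-5}}

The emission of a thin disk fixes two of the three orbital frequencies and leaves the third free. This has two consequences for the conflict between the resonance models and the continuum-fitting method.
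\begin{enumerate}
\item {\it Most resonances cannot be rescued by any geometry that preserves the Kerr disk.} Seven of the ten in Tab.~\ref{t-1} fail, independently of the gravity theory and of the parametrization. Saving the $3:2$ parametric resonance requires a disk that emits differently from the Kerr one, different masses or spins, or non-geodesic frequencies.
\item {\it The $3:1$ resonance can be rescued without changing any thin-disk spectrum.} Ref.~\cite{bambi} needed a deformation that alters the disk, with spins readjusted accordingly. The metric (\ref{eq-beta}) with $\beta=2.6$ uses the published spins and one number for all three sources. It is a regular BH with a Carter constant, and it passes every thin-disk test that the Kerr metric passes.
\end{enumerate}

These statements have limits. Disk equivalence is an exact, ring-by-ring condition, and it is stronger than agreement with present data. The first conclusion does not cover metrics that only approximate the integrated spectrum. The second assumes the usual infinitely thin disk with a fixed local emission law. A real disk would respond to the weaker vertical gravity: at the resonant radius of GRS~1915+105, $\nu_\theta$ is lower than in Kerr by a factor of about $2.3$. The numerical results also rely on Tab.~\ref{t-2}, whose masses and spins are correlated, and other values have been reported~\cite{beer,middleton}. The agreement for $\beta=2.6$ is thus a consistency result, and I do not claim it as evidence for a deviation from Kerr.

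The deformation is phenomenological, and I have no theory that predicts $\beta$. By Eq.~(\ref{eq-ricci}), no disk-equivalent vacuum space-time can change the frequencies, and any such space-time that lowers $\nu_\theta$ has ${\cal R}_{\mu\nu}u^\mu u^\nu<0$. In General Relativity this is a violation of the strong energy condition. In the present case ${\cal R}_{\mu\nu}u^\mu u^\nu=-\beta M^2/r^4$.

The correction in Eq.~(\ref{eq-beta}) is of first post-Newtonian order, which is why Johannsen discards it~\cite{joh13}. Its tail is not needed here. One may multiply $b$ by a smooth function of $r$ that decreases from $1$ at $10M$ to $0$ at $20M$. Eq.~(\ref{eq-slope}) and $r_{\rm ISCO}\le6M$ give $B_3<0$ for $r\ge10M$, so no new $3:1$ resonance appears, and the disk remains stable. The Carter constant is lost, but the fit is unchanged and the metric is exactly Kerr beyond $20M$.

Finally, the proposal can be tested by any observation sensitive to $\nu_\theta$. For $\beta>0$, Eq.~(\ref{eq-freq}) predicts a faster nodal precession than in Kerr at every radius of the disk. An independent measurement of that precession, at a known radius and spin, would measure the Ricci curvature in Eq.~(\ref{eq-ricci}), which no thin-disk spectrum can do.

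\end{document}
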